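\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{\bf A beta-integral proof of Shalev's extension of Zhao's series for $\zeta(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Shalev's two trigonometric summations, which extend Zhao's series for $\zeta(5)$ and its companion for $1/\pi^2$. A single contour shift shows that the series, summed from a variable starting point, is $2048$ times the mean of $\sec 2\pi t$ against the Nassrallah--Rahman weight. One summation is the case in which the weight degenerates to point masses. The other compares two such weights by the reflection formula. No periodicity or growth estimate for the series is needed, and the only beta integral we use is evaluated along the way.
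\end{abstract}
\noindent\textbf{Keywords:} Zhao's series, $\zeta(5)$, Ramanujan-type series, Nassrallah--Rahman integral, WZ method

\section{Introduction}

The series for $1/\pi$ published by Ramanujan \cite{ramanujan} belong to a family that now also contains series for other powers of $\pi$ and for zeta values (see \cite{cohenguillera}). One member is
\begin{equation}\label{eq:zhao}
\sum_{n\ge1}\left(-\frac{1024}{3125}\right)^n
\frac{(1)_n^9}{(\frac12)_n^5(\frac15)_n(\frac25)_n(\frac35)_n(\frac45)_n}\,
\frac{p(n)}{n^9}=-380928\,\zeta(5),
\end{equation}
where $(z)_n=\Gamma(z+n)/\Gamma(z)$ and
\[
p(n)=5532n^4-5600n^3+2275n^2-425n+30.
\]
It was discovered by Zhao \cite{zhao} and proved by Au \cite[Example X]{au} with the Wilf--Zeilberger (WZ) method. Starting from Au's WZ seed, Shalev \cite{shalev} found a symmetric four-parameter deformation of the summand and evaluated two of its sums (Theorem~\ref{thm:main} below). From these evaluations, \cite{shalev} deduces \eqref{eq:zhao}, a series for $240/\pi^2$, and five harmonic-number identities conjectured in \cite{au2}.

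The proof in \cite{shalev}, the only one we know of, rests on Guillera's periodicity method \cite{guillera-bilateral}. A WZ certificate makes the sums periodic in the parameters, up to sign. Their poles are then classified, and each sum is bounded along a complex line, in one case by a two-variable Stirling analysis of twenty-one Gamma factors. Fourier expansions and a count of zeros complete the argument.

In this note we telescope the series instead. Each term is the sum of two consecutive values of a positive integral, so the series equals the first value (Theorem~\ref{thm:integral}). Positivity disposes of the remainder, and one residue formula then gives both closed forms. The only sizeable computation is to recognize the polynomial in the summand, and we write it out in a form that can be checked by hand.

Our weight is that of the Nassrallah--Rahman integral \cite{nr,rahman}, in the Gamma function form given in \cite[(0.4)]{neretin}. Several of the techniques are also known. Kalnins and Miller \cite{km} treated the Askey--Wilson integral by shifting all its parameters by half a step. Wilf and Zeilberger \cite{wz} and Spiridonov \cite{spiridonov} proved beta integrals by difference equations for the integrand, and Spiridonov found the constant by letting poles pinch the contour, as we do. Guillera \cite{guillera-barnes} applied WZ pairs to Barnes integrals in order to evaluate divergent Ramanujan-type series. We have not seen Theorem~\ref{thm:integral} elsewhere. The proofs below assume only standard complex analysis and properties of the Gamma function.

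\section{An integral for the parametric series}\label{sec:statement}

Indices $j,k$ run from $1$ to $5$ unless restricted. Let $\HH$ be the hyperplane $\sum_j\theta_j=0$ in $\C^5$. Shalev's summand is $\calS(\nu;\theta)=32P(\nu;\theta)\,g(\nu;\theta)$, where $P$ is the polynomial \eqref{eq:P} and
\begin{equation}\label{eq:g}
g(\nu;\theta)=\frac{\prod_j\Gamma(2\nu-1+\theta_j)\Gamma(\nu-2\theta_j)}
{\Gamma(5\nu+1)\prod_{j<k}\Gamma(\nu+\frac12-\theta_j-\theta_k)}.
\end{equation}

\begin{theorem}[Shalev]\label{thm:main}
The following are equalities of meromorphic functions on $\HH$:
\begin{align}
\sum_{n\ge0}(-1)^n\calS(n;\theta)
&=256\,\frac{\sum_j\cos2\pi\theta_j-1}{\prod_j\sin\pi\theta_j},\label{eq:first}\\
\sum_{n\ge0}(-1)^n\calS(n+\tfrac12+\theta_1+\theta_2;\theta)
&=2048\sec\pi(\theta_1-\theta_2).\label{eq:second}
\end{align}
In each case, convergence is locally uniform wherever no term has a pole.
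\end{theorem}

Write $m=2\nu-1$, and let $e_2,\dots,e_5$ denote the elementary symmetric functions of $\theta$. Then
\begin{align}
P={}&\nu m^5p(\nu)+8e_2\nu m^3(2868\nu^4-3824\nu^3+1881\nu^2-395\nu+30)\notag\\
&+16e_2^2\nu m^3(483\nu^2-245\nu+30)\notag\\
&+16e_3\nu^2m^2(924\nu^3-968\nu^2+319\nu-29)\notag\\
&+64e_2e_3\nu^2m^2(69\nu-11)-192e_3^2\nu m(111\nu^2-73\nu+10)\notag\\
&-16e_4\nu m(5236\nu^4-8376\nu^3+4757\nu^2-1119\nu+88)\notag\\
&+64e_2e_4\nu m(59\nu^2-37\nu+8)+128e_3e_4\nu(37\nu^2-19\nu+4)\notag\\
&+512e_4^2\nu m-32e_5(5148\nu^5-9260\nu^4+6485\nu^3-2255\nu^2+405\nu-32)\notag\\
&-128e_2e_5(113\nu^3-131\nu^2+53\nu-8)-256e_3e_5(42\nu^2-21\nu+4)\notag\\
&-512e_4e_5(3\nu-2)-1024e_5^2.\label{eq:P}
\end{align}

We replace $(\nu,\theta)\in\C\times\HH$ by the five independent coordinates
\begin{equation}\label{eq:a}
a_j=\frac\nu2-\frac14-\theta_j,\qquad\text{with sum}\qquad A=\frac{5\nu}2-\frac54.
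\end{equation}
For a number $x$, we write $a+x$ for $(a_1+x,\dots,a_5+x)$. Thus $\nu\mapsto\nu+1$ becomes $a\mapsto a+\frac12$. With the convention $\Gamma(x\pm t)=\Gamma(x+t)\Gamma(x-t)$, the Nassrallah--Rahman weight is the even function
\begin{equation}\label{eq:w}
w(t;a)=C(a)\,\frac{\prod_j\Gamma(a_j\pm t)}{\Gamma(\pm2t)\,\Gamma(A\pm t)},
\qquad
C(a)=\frac{\prod_j\Gamma(A-a_j)}{\prod_{j<k}\Gamma(a_j+a_k)}.
\end{equation}
For $\varphi(t)=1$ and $\varphi(t)=\sec2\pi t$ we put
\[
\mean{\varphi}_a=\frac1{4\pi i}\int_{-i\infty}^{i\infty}w(t;a)\varphi(t)\,dt,
\qquad M(a)=\mean{1}_a,\qquad F(a)=\mean{\sec2\pi t}_a,
\]
always integrating along the imaginary axis. In vertical strips, Stirling's formula bounds $w/C$ at infinity by $e^{-2\pi|\im t|}$ times a power of $|t|$, locally uniformly in $a$. So $\mean{\varphi}_a$ is $C(a)$ times a function that is holomorphic wherever no $\re a_j$ lies in $\{0,-1,-2,\dots\}$.

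If all $a_j$ are positive, then $w\ge0$ on the imaginary axis, since its Gamma factors form conjugate pairs there. As $\sec2\pi t$ is positive on the axis, we have $M(a)>0$ and $F(a)>0$ in this case.

\begin{theorem}\label{thm:integral}
If $\re a_j>0$ for all $j$, then
\begin{equation}\label{eq:integral}
\sum_{n\ge0}(-1)^n\calS(\nu+n;\theta)=2048\,F(a).
\end{equation}
\end{theorem}

For example, $(-1)^n\pi^5\calS(n;0)$ is the $n$-th term of \eqref{eq:zhao}. The case $\nu=1$, $\theta=0$ therefore shows that Zhao's identity is equivalent to
\[
\int_0^\infty\bigl|\Gamma(\tfrac14+ix)\bigr|^8\,\frac{x\tanh2\pi x}{1+16x^2}\,dx=\frac{93}8\,\pi^2\zeta(5).
\]

\section{Proof of Theorem~\ref{thm:integral}}\label{sec:integral}

We settle convergence first. On a compact subset of $\C\times\HH$, the function $g(\nu+n;\theta)$ is holomorphic and nonzero for large $n$, and the Gamma recurrence gives
\[
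\frac{g(\nu+n+1;\theta)}{g(\nu+n;\theta)}\longrightarrow\frac{4^5}{5^5}<1
\]
uniformly. The polynomial $P$ does not affect geometric convergence, so a tail of the series in \eqref{eq:integral} converges uniformly on that subset. Hence this series is meromorphic in $a\in\C^5$. The same argument shows that the two series of Theorem~\ref{thm:main} are meromorphic on $\HH$ and converge as stated there.

The telescoping comes from a cubic polynomial $r$. Write
\[
f(t)=\prod_j(t+a_j)=t^5+At^4+E_2t^3+E_3t^2+E_4t+E_5,
\]
and put
\begin{gather*}
\alpha=AE_2-E_3,\qquad \beta=AE_4-E_5,\qquad \gamma=E_3E_4-E_2E_5,\\
f_1=A-t,\qquad f_3=E_3-E_2t+At^2-t^3,\qquad u=\alpha f_3-\beta f_1,\\
D=(t^2-A^2)\bigl(t^2-(A+1)^2\bigr),\qquad \sigma=A^2+(A+1)^2.
\end{gather*}
Define
\begin{equation}\label{eq:r}
r(t)=D(t)u(t)+\bigl(\beta+\alpha(\sigma-t^2)\bigr)f(-t).
\end{equation}
Finally, let
\[
\Delta=\prod_{j<k}(a_j+a_k),\qquad \Pi=\prod_j(A-a_j)(A+1-a_j),
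\]
so that $C(a+\frac12)=C(a)\,\Pi/\Delta$. The even and odd parts of a function $h$ are $\frac12(h(t)+h(-t))$ and $\frac12(h(t)-h(-t))$.

\begin{lemma}\label{lem:cubic}
The polynomial $r$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] The odd part of $r(t)f(t)$ is $\Delta\,tD(t)$.
\item[\textup{(ii)}] The odd part of $R(t)=(t+A+\frac32)\,r(t-\frac12)$ is $-\Pi\,t$.
\item[\textup{(iii)}] $1024\,r(-\frac14)=P(\nu;\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are polynomial identities, so we may take $a$ generic.

(i) The odd parts of $f_1f$ and $f_3f$ are $t(\alpha t^2+\beta)$ and $t(\beta t^2+\gamma)$. Hence that of $uf$ is $(\alpha\gamma-\beta^2)t$. If $a_j=-a_k\ne0$, then $f(a_j)=f(-a_j)=0$, which forces $\alpha\gamma-\beta^2=0$. So $\Delta$ divides $\alpha\gamma-\beta^2$. Both have degree $10$, and at $a=(1,\dots,1)$ they equal $2^{10}=40\cdot40-24^2$. Thus $\alpha\gamma-\beta^2=\Delta$, a case of Orlando's formula \cite{orlando}. This proves (i), since the second term of \eqref{eq:r} becomes even when multiplied by $f(t)$.

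(ii) From $f(-t)=t^2f_3+E_5-E_4t$ we get
\begin{align*}
u_1&:=t^2u-\alpha f(-t)=\gamma f_1-\beta f_3,\\
u_2&:=t^2u_1+\beta f(-t)=\gamma t^2f_1+\beta(E_5-E_4t).
\end{align*}
Each of $u,u_1,u_2$ is a constant multiple of $t^2(t-A)$ plus a linear polynomial, and hence so is $r=u_2-\sigma u_1+A^2(A+1)^2u$. Now $(t+A+2)\,t^2(t-A)$ and $(t+\frac12)^4$ both begin with $t^4+2t^3$. Therefore $R$ has degree at most $4$ and no cubic term, and its odd part is $\kappa t$ for a constant $\kappa$. Evaluate this at $t=A+\frac32$, where $R(-t)=0$. Since $f(-A)=-\beta-\alpha A^2$, we find
\[
\kappa=r(A+1)=(\beta+\alpha A^2)f(-A-1)=-f(-A)f(-A-1)=-\Pi.
\]

(iii) By \eqref{eq:a}, $f(t)=x^5+e_2x^3-e_3x^2+e_4x-e_5$ with $x=t+m/4$. This gives
\begin{align*}
8\alpha&=5m^3+4me_2+8e_3,\\
128\beta&=3m^5+28m^3e_2-72m^2e_3+128me_4+128e_5,
\end{align*}
and at $t=-\frac14$,
\begin{gather*}
2f_1=5\nu-2,\qquad 32f_3=40\nu^3-40\nu^2+15\nu-2+16(3\nu-1)e_2-32e_3,\\
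16D=5\nu(5\nu-1)(5\nu-2)(5\nu-3),\qquad 16(\sigma-t^2)=200\nu^2-120\nu+25,\\
32f(-t)=\nu^5+4\nu^3e_2-8\nu^2e_3+16\nu e_4-32e_5.
\end{gather*}
So \eqref{eq:r} reads $4096\,r(-\frac14)=8\alpha X+128\beta Y$, where
\begin{align*}
X&=512\bigl(Df_3+(\sigma-t^2)f(-t)\bigr)\\
&=\nu m^2(6300\nu^4-7480\nu^3+3545\nu^2-760\nu+60)\\
&\qquad+\nu m^2(7700\nu^2-3920\nu+480)e_2-120\nu m(90\nu^2-59\nu+8)e_3\\
&\qquad+16(200\nu^2-120\nu+25)(\nu e_4-2e_5),\\
Y&=32\bigl(f(-t)-Df_1\bigr)\\
&=-\nu(3124\nu^4-5000\nu^3+2875\nu^2-700\nu+60)\\
&\qquad+4\nu^3e_2-8\nu^2e_3+16\nu e_4-32e_5.
\end{align*}
Multiplying out $8\alpha X+128\beta Y$ and collecting the fifteen monomials in $e_2,\dots,e_5$ gives four times \eqref{eq:P}, term by term.
\end{proof}

\begin{lemma}\label{lem:shift}
If $\re a_j>0$ for all $j$, then
\begin{equation}\label{eq:shift}
M(a+\tfrac12)=M(a),\qquad F(a)+F(a+\tfrac12)=\frac{\calS(\nu;\theta)}{2048}.
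\end{equation}
\end{lemma}

\begin{proof}
The function
\[
W(t)=-\frac{2\sin2\pi t}{\pi}\,\frac{C(a)}{\Delta}\,r(t)\,
\frac{\prod_j\Gamma(a_j+1+t)\Gamma(a_j-t)}{\Gamma(A+2\pm t)}
\]
is holomorphic in the strip $-\frac12\le\re t\le0$ and, like $w$, decays exponentially there. Since $1/\Gamma(\pm2t)=-2t\sin(2\pi t)/\pi$, the Gamma recurrence gives
\[
W(t)=\frac{r(t)f(t)}{\Delta\,tD(t)}\,w(t;a),\qquad
W(t-\tfrac12)=-\frac{R(t)}{\Pi\,t}\,w(t;a+\tfrac12).
\]
By Lemma~\ref{lem:cubic}(i) and (ii), the even parts of these two functions are $w(t;a)$ and $w(t;a+\frac12)$. So the integrals of $W/(4\pi i)$ up the lines $\re t=0$ and $\re t=-\frac12$ are $M(a)$ and $M(a+\frac12)$. They are equal by Cauchy's theorem.

Now multiply $W$ by $\sec2\pi t$, which is even and changes sign under $t\mapsto t-\frac12$. The two integrals become $F(a)$ and $-F(a+\frac12)$. In the strip, $\sec2\pi t$ has a single pole, at $t=-\frac14$, with residue $1/(2\pi)$. Hence
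\[
F(a)+F(a+\tfrac12)=\frac{W(-\frac14)}{4\pi}
=\frac{r(-\frac14)}{2\pi^2}\,\frac{C(a)}{\Delta}\,
\frac{\prod_j\Gamma(a_j+\frac14)\Gamma(a_j+\frac34)}{\Gamma(A+\frac74)\Gamma(A+\frac94)}.
\]
By \eqref{eq:a} and the duplication formula, the last two quotients are
\[
\frac{\prod_j\Gamma(2\nu-1+\theta_j)}{\prod_{j<k}\Gamma(\nu+\frac12-\theta_j-\theta_k)}
\qquad\text{and}\qquad
32\pi^2\,\frac{\prod_j\Gamma(\nu-2\theta_j)}{\Gamma(5\nu+1)}.
\]
The right side is therefore $16\,r(-\frac14)\,g(\nu;\theta)$, which equals $\calS(\nu;\theta)/2048$ by Lemma~\ref{lem:cubic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Both sides of \eqref{eq:integral} are holomorphic for $\re a_j>0$, so we may assume that all $a_j$ are positive. By \eqref{eq:shift},
\[
\sum_{n=0}^{N-1}(-1)^n\calS(\nu+n;\theta)=2048\bigl(F(a)-(-1)^NF(a+\tfrac N2)\bigr).
\]
Since $F$ is positive, \eqref{eq:shift} also gives $0<2048F(a+\frac N2)<\calS(\nu+N;\theta)$. The upper bound tends to $0$ because the series converges.
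\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need to let one parameter cross the imaginary axis. The residue of $w(t;a)$ at $t=-a_1$ is
\begin{equation}\label{eq:rho}
\rho(a)=\frac{\prod_{j\ge2}\Gamma(A-a_j)\Gamma(a_j-a_1)}
{\Gamma(-2a_1)\Gamma(A+a_1)\prod_{2\le j<k}\Gamma(a_j+a_k)}.
\end{equation}

\begin{lemma}\label{lem:cross}
Fix $a_2,\dots,a_5>0$, and let $\varphi(t)$ be $1$ or $\sec2\pi t$. Suppose that $\Phi$ is meromorphic on $\C$ and that $\Phi(a_1)=\mean{\varphi}_a$ for $a_1>0$. Then
\begin{equation}\label{eq:cross}
\Phi(a_1)=\mean{\varphi}_a+\rho(a)\varphi(a_1)\qquad(-1<\re a_1<0),
\end{equation}
as meromorphic functions. If moreover $a_2<\min(\frac14,a_3)$, then
\begin{equation}\label{eq:pinch}
\Phi(-a_2)=\varphi(a_2).
\end{equation}
\end{lemma}

\begin{proof}
Take $0<\varepsilon<\min(\frac14,a_2,\dots,a_5)$. Indent the path of integration by semicircles of radius $\varepsilon$, passing to the right of $-i$ and to the left of $i$. The new integral is holomorphic in the disc $|a_1-i|<\varepsilon$. When $a_1$ is in the right half of the disc, no pole lies between the two paths. So the new integral equals $\Phi(a_1)$ there, and hence in the whole disc. When $a_1$ is in the left half, the poles between the paths are $-a_1$ and $a_1$. They have opposite residues, and are encircled counterclockwise and clockwise respectively. This proves \eqref{eq:cross} in the left half of the disc, and thus throughout the strip.

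Now let $a_1=-a_2$ with $a_2<\min(\frac14,a_3)$. All $A-a_j$ are positive and $1/\Gamma(a_1+a_2)=0$, so $C(a)=0$ and $\mean{\varphi}_a=0$. Also, for $\{j,k,l\}=\{3,4,5\}$,
\begin{gather*}
A-a_2=A+a_1,\qquad a_2-a_1=-2a_1,\\
A-a_j=a_k+a_l,\qquad a_j-a_1=a_2+a_j.
\end{gather*}
So all factors of \eqref{eq:rho} cancel, and $\rho(a)=1$. Since $\varphi$ is even, \eqref{eq:pinch} follows.
\end{proof}

The next lemma is the classical Nassrallah--Rahman evaluation. It is needed only for \eqref{eq:first}, and it follows quickly from the last two lemmas.

\begin{lemma}\label{lem:mass}
If all $a_j$ are positive, then $M(a)=1$.
\end{lemma}

\begin{proof}
Let $b=(A/5,\dots,A/5)$. The quotient $w(t;a+n)/w(t;b+n)$ is
\begin{multline*}
\prod_j\frac{\Gamma(n+t+a_j)}{\Gamma(n+t+b_j)}\;
\prod_j\frac{\Gamma(n-t+a_j)}{\Gamma(n-t+b_j)}\\
\times\prod_j\frac{\Gamma(4n+A-a_j)}{\Gamma(4n+A-b_j)}\;
\prod_{j<k}\frac{\Gamma(2n+b_j+b_k)}{\Gamma(2n+a_j+a_k)}.
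\end{multline*}
Recall that $\Gamma(z+x)/\Gamma(z+y)\sim z^{x-y}$ as $|z|\to\infty$, uniformly in $\re z\ge0$. In each of the four products the exponents $x-y$ add up to $0$. So the quotient tends to $1$ as $n\to\infty$, uniformly for imaginary $t$. The weights are nonnegative, and therefore $M(a+n)/M(b+n)\to1$. By \eqref{eq:shift}, this means that $M(a)=M(b)$.

Thus $M(a)=\mu(A)$, where $\mu(z)=M(z/5,\dots,z/5)$. The function $\mu$ is holomorphic for $\re z>0$ and has period $\frac52$ by \eqref{eq:shift}, so it extends to an entire function. Apply \eqref{eq:pinch} with $\varphi=1$, $\Phi(a_1)=\mu(a_1+\dots+a_5)$ and $a_2$ small. We get $\mu(a_3+a_4+a_5)=1$ for all positive $a_3,a_4,a_5$, so $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Convergence and meromorphy were shown in Section~\ref{sec:integral}. By the identity theorem, it is enough to prove each formula on a nonempty open subset of $\HH\cap\mathbb{R}^5$.

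We begin with \eqref{eq:second}. The starting point $\nu=\frac12+\theta_1+\theta_2$ corresponds exactly to the hyperplane $a_1=-a_2$, on which $a_2=\frac12(\theta_1-\theta_2)$. By Theorem~\ref{thm:integral}, Lemma~\ref{lem:cross} applies with $\varphi(t)=\sec2\pi t$ and with $2048\,\Phi$ equal to the series in \eqref{eq:integral}. Then \eqref{eq:pinch} is precisely \eqref{eq:second}, on the open set where $a_2,\dots,a_5>0$ and $a_2<\min(\frac14,a_3)$.

For \eqref{eq:first}, let $\theta$ be real with $0<|\theta_j|<\frac14$, and take $\nu=1$. Then $a_j=\frac14-\theta_j>0$ and $A=\frac54$, and Theorem~\ref{thm:integral} shows that the left side of \eqref{eq:first} is
\[
\Sigma=\calS(0;\theta)-2048F(a).
\]
We compare $a$ with $b=(-\frac14,a_2,\dots,a_5)$, whose coordinates add up to $1-a_1$. Put
\[
s=\prod_{j\ge2}\sin\pi\theta_j,\qquad c=\prod_{j\ge2}\cos\pi(\theta_1+\theta_j).
\]
The reflection formula gives
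\[
\frac{C(b)}{C(a)}=\prod_{j\ge2}\frac{\Gamma\bigl(\frac12\pm(\theta_1+\theta_j)\bigr)}{\Gamma(1+\theta_j)\Gamma(-\theta_j)}=\frac sc,
\]
as well as $\Gamma(x\pm t)\Gamma(1-x\pm t)=2\pi^2/(\cos2\pi t-\cos2\pi x)$. Hence
\[
\frac{w(t;b)}{w(t;a)}
=\frac sc\,\frac{\Gamma(-\frac14\pm t)\,\Gamma(\frac54\pm t)}{\Gamma(a_1\pm t)\,\Gamma(1-a_1\pm t)}
=\frac sc\,\bigl(1-\sin2\pi\theta_1\,\sec2\pi t\bigr).
\]
Multiply by $w(t;a)$ and integrate. By Lemma~\ref{lem:mass} we have $M(a)=1$, and \eqref{eq:cross} applies with $\Phi=\varphi=1$ to give $M(b)=1-\rho(b)$. So
\begin{equation}\label{eq:compare}
1-\rho(b)=\frac sc\,\bigl(1-F(a)\sin2\pi\theta_1\bigr).
\end{equation}

The residue $\rho(b)$ accounts for the term $\calS(0;\theta)$. Indeed, by \eqref{eq:P},
\[
P(0;\theta)=1024e_5(1+e_2-e_3+e_4-e_5)=1024\prod_j\theta_j(1-\theta_j),
\]
while duplication and reflection give
\[
x(1-x)\Gamma(x-1)\Gamma(-2x)=\frac{2^{-2x-1}\sqrt\pi\,\Gamma(\frac12-x)}{\sin\pi x}.
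\]
With $\Psi=\pi^{5/2}\prod_j\Gamma(\frac12-\theta_j)\big/\prod_{j<k}\Gamma(\frac12-\theta_j-\theta_k)$, it follows that $\calS(0;\theta)=1024\Psi/(s\sin\pi\theta_1)$. Applying reflection in \eqref{eq:rho}, we find
\begin{align*}
\rho(b)&=\frac{\prod_{j\ge2}\Gamma(\frac12+\theta_1+\theta_j)\Gamma(\frac12-\theta_j)}
{\sqrt\pi\,\Gamma(\frac12+\theta_1)\prod_{2\le j<k}\Gamma(\frac12-\theta_j-\theta_k)}\\
&=\frac{\Psi\cos\pi\theta_1}{c}
=\frac sc\,\frac{\calS(0;\theta)}{2048}\,\sin2\pi\theta_1.
\end{align*}
Thus \eqref{eq:compare} says that
\begin{equation}\label{eq:Sigma}
\Sigma=\frac{2048\,(c-s)}{s\sin2\pi\theta_1}.
\end{equation}

Finally, convert the products $c$ and $s$ into sums, using $\sum_{j\ge2}\theta_j=-\theta_1$:
\begin{align*}
8c&=\cos3\pi\theta_1+\sum_{j\ge2}\cos\pi(\theta_1-2\theta_j)+T,\\
8s&=\cos\pi\theta_1-\sum_{j\ge2}\cos\pi(\theta_1+2\theta_j)+T.
\end{align*}
Here $T$ is the sum of $\cos\pi(\theta_2+\theta_j-\theta_k-\theta_l)$ over the three splittings of $\{2,3,4,5\}$ into pairs $\{2,j\}$, $\{k,l\}$. Subtracting gives
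\[
4(c-s)=\cos\pi\theta_1\Bigl(\sum_j\cos2\pi\theta_j-1\Bigr),
\]
which turns \eqref{eq:Sigma} into \eqref{eq:first}.
\end{proof}

\section*{Use of AI tools}
This note was written by Claude, a language model made by Anthropic. No computer algebra system was used. All fifteen coefficients in Lemma~\ref{lem:cubic}(iii) were compared with \eqref{eq:P} by direct expansion.

\end{document}
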